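\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{exam}{Example}
\newenvironment{example}{\begin{exam}}{\hfill\P\end{exam}}

\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\aconc}{\mathrel{{\smile}^{\bullet}}}
\newcommand{\naconc}{\mathrel{{\not\smile}^{\bullet}}}
\newcommand{\proj}{{\upharpoonright}}

\title{Ochma\'nski's Conjecture\\[2pt]
\Large False for Fairness, True for Robust Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firing sequence of a Petri net is persistent if none of its steps disables another transition.
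Ochma\'nski conjectured that if, in a pure and safe net, every finite firing sequence can be permuted
into a persistent one, then so can every fair infinite one. We refute this conjecture with a net of
ten transitions, and show that $k$-fairness does not rescue it for any fixed $k$. We then prove it
for every completeness criterion that implies fairness and is invariant under permutation. Our
negative results use justness and the concurrency relation that underlies it. Finally, the hypothesis of the
conjecture turns out to be decidable in polynomial space, whereas its conclusion is undecidable, even for
nets that satisfy the hypothesis.
\end{abstract}

\section{Introduction}

The executions of a Petri net are usually recorded as firing sequences. Such a sequence also orders
activities that have nothing to do with each other, so a single run of a distributed system is
recorded by many sequences, all permutations of one another. Some properties of a sequence belong to
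the run, and others depend on the order in which it happens to be written down. The occurrence of a
conflict, where one transition disables another, is of the second kind. A firing sequence without
conflicts is called \emph{persistent}. A net that has only persistent firing sequences is a
persistent net in the classical sense \cite{KM69,LR78}. This paper concerns nets in which
conflicts do occur, but can be removed by reordering.

\begin{example}\label{ex:piano}
Nora and Piet share a piano. Each of them repeatedly arrives, takes the piano when it is free, and
leaves. When both have arrived, the one who takes the piano disables the other. Still, any finite
history can be retold without conflicts: put each arrival just before that person takes the piano,
or at the very end if this never happens.

This fails for the infinite history in which Piet arrives and Nora then plays again and again.
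Piet's arrival has to be put somewhere, and Nora's next turn is a conflict.
\end{example}

\paragraph{The conjecture}
The infinite history of Example~\ref{ex:piano} is unfair: Piet could take the piano infinitely often,
but never does. Following Best and Devillers \cite{BD25,BD26}, call a net \emph{SPE} if each of its
finite firing sequences has a persistent permutation, and \emph{FPE} if each of its fair firing
sequences has one. Ochma\'nski's conjecture, in the form studied in those papers, says that unfairness
is the only obstacle to passing from finite to infinite behaviour:
\begin{quote}\it
Every finite, plain, pure and safe Petri net that is SPE is also FPE.
\end{quote}
Best and Devillers prove it for classes of nets with a restricted choice structure, generalising the
free-choice nets. In these classes SPE already forces the whole net to be persistent. To our
knowledge these are the strongest earlier results, and the general case has remained open.

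\paragraph{Justness}
Fairness is a \emph{completeness criterion}: it selects the sequences that count as complete runs.
Van Glabbeek \cite{vG19}, building on work with H\"ofner \cite{GH19}, develops the weaker criterion
of \emph{justness}. It is based on a possibly asymmetric concurrency relation, obtained by comparing the
components that one transition needs with those that another one affects. This relation has a closure
property: an enabled transition stays enabled until something interferes with it. Justness demands that
such interference eventually happens.

These ideas suit the conjecture for two reasons. First, justness survives permutation, which fairness
does not. In a persistent sequence an enabled transition can be interfered with only by itself. So a
persistent permutation of a fair sequence must fire every transition it enables, and this is the source
of our negative results. Second, K\"onig's lemma turns persistent permutations of longer and longer
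prefixes into an infinite persistent sequence, but that limit can be unjust, leaving entire components
of the system behind. Our positive result takes a limit for each component separately, and then
schedules the components in turn.

\paragraph{Results}
\begin{enumerate}
\item The conjecture is false (Theorem~\ref{thm:counter}). It stays false if fairness is strengthened to
  the $k$-fairness of Best \cite{Best84}, for any fixed $k$, and if the persistent sequence merely has to fire each
  transition equally often as the given one.
\item The conjecture becomes true if one asks that all permutations of the given sequence be fair
  (Theorem~\ref{thm:robust}). Purity is not needed for this. In particular, it holds for $\infty$-fairness, and in its
  original form for asymmetric choice nets.
\item SPE is decidable in polynomial space (Theorem~\ref{thm:spe}), but it is undecidable whether a given
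  SPE net is FPE (Theorem~\ref{thm:fpe}). So no decidable condition describes exactly the nets for which the
  conjecture holds.
\end{enumerate}

\paragraph{Reading guide}
Sections~\ref{sec:nets} and~\ref{sec:perm} introduce nets, their concurrency relation, and permutations.
Section~\ref{sec:just} relates justness to persistence and fairness. The counterexample is in
Section~\ref{sec:counter}. Section~\ref{sec:components} decomposes infinite sequences into components,
and Section~\ref{sec:robust} derives the positive results from this. Sections~\ref{sec:spe}
and~\ref{sec:fpe} treat decidability. Section~\ref{sec:conclusion} discusses related work and
remaining questions.

\section{Nets with a concurrency relation}\label{sec:nets}

\begin{definition}
A \emph{net} consists of finite sets $P$ of \emph{places} and $T$ of \emph{transitions}, sets
$\pre t,\post t\subseteq P$ of \emph{inputs} and \emph{outputs} for each $t\in T$, and an
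\emph{initial marking} $M_0\subseteq P$. A \emph{marking} assigns a number of tokens to each place.
It \emph{enables} $t$ if each input of $t$ has a token. \emph{Firing} $t$ removes a token from each
input and adds one to each output. A \emph{firing sequence} is a finite or infinite word over $T$ that
can be fired from $M_0$.

The net is \emph{safe} if no reachable marking has two tokens on one place, and \emph{pure} if
$\pre t\cap\post t=\emptyset$ for all $t$.
\end{definition}
There are no arc weights, so our nets are \emph{plain}. From now on all nets are safe, and reachable
markings are treated as sets. We also assume that $\pre t\not\subseteq\post t$ for all $t$.\footnote{In a
safe net, a transition with $\pre t\subseteq\post t$ never fires or never changes the marking. In a pure
and safe net it is not connected to any place, and has no bearing on the conjecture.}
We do not assume purity, but the nets in our negative results are pure.

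A place is \emph{adjacent} to $t$ if it lies in $\pre t\cup\post t$. It is \emph{changed} by $t$ if it lies
in exactly one of $\pre t$ and $\post t$. We write $\sigma[n]$ for the prefix of length $n$ of a word
$\sigma$, and $\sigma\proj U$ for the result of erasing all letters outside $U$. The marking at
\emph{position} $n$ of a firing sequence $\sigma$ is the one reached by $\sigma[n]$. A transition is
\emph{recurrent} in $\sigma$ if it occurs infinitely often.

We follow the template of \cite{vG19}, with places in the role of components. A transition needs all
its inputs, and affects the inputs that it empties.

\begin{definition}
Write $t\aconc u$ if $\pre t\cap(\pre u\setminus\post u)=\emptyset$. Otherwise $u$ \emph{interferes} with $t$,
notation $t\naconc u$.
\end{definition}
The relation $\aconc$ is irreflexive, and on pure nets it is symmetric. Safeness gives the closure
property of \cite{vG19} together with its converse.

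\begin{observation}\label{obs:closure}
If a reachable marking enables $t$ and $u$, then $t$ is still enabled after firing $u$ iff $t\aconc u$.
\end{observation}

\begin{definition}
A step that fires $u$ at a marking $M$ \emph{disables} $t$ if $t\neq u$, $M$ enables $t$, and $t\naconc u$.
A step is \emph{persistent} if it disables no transition. A firing sequence is \emph{persistent} if all its steps are.
\end{definition}

\section{Permutations}\label{sec:perm}

\begin{definition}
A \emph{swap} exchanges two consecutive transitions in a firing sequence, provided the result is again
a firing sequence. Firing sequences $\sigma$ and $\tau$ are \emph{(permutation) equivalent},
$\sigma\equiv\tau$, if each finite prefix of either one is a prefix of a sequence obtained from the
other by finitely many swaps. They are \emph{Parikh equivalent} if each transition occurs equally
often in both, possibly infinitely often.

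A net is \emph{SPE} if each finite firing sequence is equivalent to a persistent one.
\end{definition}
For finite sequences, $\equiv$ simply means being connected by finitely many swaps.

Call $t$ and $u$ \emph{dependent} if one of them changes a place adjacent to the other, and
\emph{independent} otherwise. Each transition is dependent on itself. The next two lemmas are standard in
trace theory \cite{DR95}. We include their short proofs.

\begin{lemma}\label{lem:swap}
Let $t\neq u$, and let $tu$ be firable from a reachable marking $M$. Then $ut$ is firable from $M$ iff $t$ and $u$ are
independent. This is certainly the case if $\post t\cap\pre u=\emptyset$.
\end{lemma}
\begin{proof}
Independent transitions do not change each other's inputs, so they can fire in either order.
Conversely, let both orders be firable, and suppose, by symmetry, that $t$ changes a place $p$ adjacent to $u$.
If $t$ empties $p$, then $p\in M$, and $p\notin\pre u$ since $u$ can follow $t$. So firing $u$ at $M$ puts a
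second token on $p$. If $t$ fills $p$, then $p\notin M$, and $p\notin\pre u$ since $M$ enables $u$. So $tu$ puts
two tokens on $p$. Both cases contradict safeness.

Finally, $\post t\cap\pre u=\emptyset$ implies $\pre u\subseteq M\setminus\pre t$, so that $ut$ is firable.
\end{proof}
Thus an occurrence of $t$ can be \emph{postponed} past any other transitions that have no input in $\post t$.
At the steps that are passed, this alters the marking only on places adjacent to $t$.

\begin{lemma}\label{lem:proj}
Let $\sigma$ be a firing sequence and $\tau$ a word over $T$. Then $\tau$ is a firing sequence equivalent to
$\sigma$ iff $\sigma\proj\{t,u\}=\tau\proj\{t,u\}$ for all dependent $t$ and $u$.
\end{lemma}
\begin{proof}
``Only if'': By Lemma~\ref{lem:swap}, swaps leave these projections unchanged. So each finite prefix of
either projection is a prefix of the other.

``If'': Let $t$ be the first letter of $\tau$. It occurs in $\sigma$, and all letters before its first occurrence
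are independent of $t$. Hence it can be swapped to the front. Repeating this for the next letters of $\tau$ shows
that each finite prefix of $\tau$ is obtained from $\sigma$ by finitely many swaps. So $\tau$ is a firing
sequence, and the same argument applies with $\sigma$ and $\tau$ exchanged.
\end{proof}
Call the $j$-th occurrence of $t$ in a word the \emph{event} $(t,j)$. Lemma~\ref{lem:proj} says that the
equivalents of $\sigma$ are the words that list the events of $\sigma$ and keep the order of dependent
events. In particular, $\equiv$ is an equivalence relation that implies Parikh equivalence.

\begin{lemma}\label{lem:tail}
In an SPE net, a firing sequence with only finitely many non-persistent steps has a persistent equivalent.
\end{lemma}
\begin{proof}
Replace a finite prefix containing all these steps by a persistent equivalent. It reaches the same marking.
\end{proof}

\section{Justness and fairness}\label{sec:just}

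Since SPE takes care of all finite sequences, we need completeness criteria for infinite sequences only.
In the terminology of \cite{vG19}, all transitions are non-blocking.

\begin{definition}
An infinite firing sequence is \emph{just} if, whenever a transition $t$ is enabled at some position,
a transition $u$ with $t\naconc u$ occurs after that position.
It is \emph{fair} if each transition that is enabled at infinitely many positions is recurrent.

A net is \emph{FPE} if each fair firing sequence is equivalent to a persistent one.
\end{definition}

\begin{definition}[\cite{Best84}]
Let $k\in\mathbb N\cup\{\infty\}$. A transition $t$ is \emph{$k$-enabled} at $M$ if some finite word of length at most
$k$ leads from $M$ to a marking that enables $t$. An infinite firing sequence is \emph{$k$-fair} if each
transition that is $k$-enabled at infinitely many positions is recurrent.
\end{definition}
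Fairness, often called strong fairness, is $0$-fairness. The criteria get stronger as $k$ grows.

\begin{lemma}\label{lem:parikh}
Let $\sigma$ and $\tau$ be Parikh equivalent infinite firing sequences. Then they mark the same places
at infinitely many positions, and $\sigma$ is just iff $\tau$ is just.
\end{lemma}
\begin{proof}
A place that is changed by a recurrent transition is marked infinitely often and unmarked infinitely often,
in both sequences. On any other place the marking is eventually constant, with a value determined by
the numbers of occurrences of the transitions that change it. So $\sigma$ and $\tau$ agree on which places are marked
infinitely often, and on which are marked from some position onwards. By the definition of $\aconc$, a
sequence is unjust iff all inputs of some transition are marked from some position onwards.
\end{proof}

\begin{proposition}\label{pr:just}
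Each fair sequence is just. In a sequence that is both just and persistent, a transition enabled at any
position occurs after that position. Such a sequence is therefore fair.
\end{proposition}
\begin{proof}
Suppose $t$ is enabled and never interfered with afterwards. By Observation~\ref{obs:closure} it stays enabled, and as
$t\naconc t$ it does not occur again. So the sequence is unfair.

Now let $t$ be enabled at some position of a just and persistent sequence, and let $u$ be the first later transition with
$t\naconc u$. By Observation~\ref{obs:closure}, $t$ is still enabled when $u$ fires. Persistence gives $u=t$.
\end{proof}

\begin{corollary}\label{cor:never}
Let $\sigma$ be fair, and let $\tau$ be persistent and Parikh equivalent to $\sigma$. Then a transition that does not
occur in $\sigma$ is not enabled at any position of $\tau$.
\end{corollary}
\begin{proof}
By Proposition~\ref{pr:just} and Lemma~\ref{lem:parikh}, $\tau$ is just. Now apply Proposition~\ref{pr:just} to $\tau$.
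\end{proof}

\section{Fairness does not suffice}\label{sec:counter}

Corollary~\ref{cor:never} suggests how to refute the conjecture. We arrange that avoiding a conflict between two
recurrent transitions $a$ and $b$ forces the net through a marking that enables a third transition $d$.
A fair sequence can stay away from that marking by accepting the conflict. To keep finite sequences
harmless, $d$ also needs a token from a transition $y$, which a finite sequence can postpone until its end.

For $k\geq1$ let $N_k$ be the net of Table~\ref{tab:net}, where $I=\{p,l_0,x_0,q_0\}$ and $M_0=I\cup\{w_0\}$.
The net $N_1$ has ten transitions and twelve places.

\begin{table}[ht]
\caption{The transitions of $N_k$, each with its inputs and outputs}\label{tab:net}
\[\boxed{\begin{array}{r@{\;:\;}l@{\qquad}r@{\;:\;}l@{\qquad}r@{\;:\;}l}
f_i & l_{i-1}\to l_i\quad(1\le i\le k) & a & p,\,l_k\to r_a & a' & r_a,\,q_1\to I\\[2pt]
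g & x_0\to x_1 & b & p,\,q_1\to r_b & b' & r_b,\,l_k\to I\\[2pt]
h & x_1,\,q_0\to q_1 & d & r_a,\,q_0,\,w_1\to r_d,\,w_0 & d' & r_d,\,x_1\to I\\[2pt]
y & w_0\to w_1
\end{array}}\]
\end{table}

Clearly $N_k$ is pure. Each of the sets
\[\begin{array}{lll}
S_1=\{p,r_a,r_b,r_d\}, & S_2=\{l_0,\dots,l_k,r_a,r_d\}, & S_3=\{q_0,q_1,r_b,r_d\},\\[2pt]
S_4=\{x_0,x_1,q_1,r_b\}, & S_5=\{w_0,w_1\}
\end{array}\]
holds one token initially, and each transition has as many inputs as outputs in it. So each holds exactly one token in
every reachable marking. Together they cover all places, and hence $N_k$ is safe.

\begin{lemma}\label{lem:Nk}
$N_k$ is SPE.
\end{lemma}
\begin{proof}
Six pairs of transitions share an input:
\[\{a,b'\},\quad\{b,a'\},\quad\{d,a'\},\quad\{h,d'\},\quad\{a,b\},\quad\{h,d\}.\]
The first two pairs are never enabled together, because of $S_1$, and neither are the next two, because of $S_3$.
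So a step can fail to be persistent only if it fires
\begin{center}
(i) $a$ while $q_1$ is marked,\qquad (ii) $b$ while $l_k$ is marked,\\
(iii) $d$ while $x_1$ is marked,\qquad (iv) $h$ while $w_1$ is marked.
\end{center}
Take a finite firing sequence. We remove these four kinds of steps in this order.

At a step of kind (i), the token on $q_1$ stems from the last preceding $h$. Neither $a$ nor any transition in between
has $q_1$ as an input, and $\post h=\{q_1\}$. So we can postpone this $h$ until just after $a$. That only shortens an
interval during which $q_1$ is marked, and lowers the number of steps of kind (i). Repeat until none is left.

In the same way, remove the steps of kind (ii) by postponing $f_k$, and then those of kind (iii) by postponing $g$.
Finally, postpone each $y$ until just before the next $d$, or until the end if there is none. This removes
the steps of kind (iv).

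No stage undoes an earlier one, since $q_1$ is not adjacent to $f_k$, $g$ or $y$, the place $l_k$ is not adjacent to $g$ or $y$,
and $x_1$ is not adjacent to $y$.
\end{proof}

\begin{theorem}\label{thm:counter}
For each $k\geq1$, the pure and safe net $N_k$ is SPE, yet it has a $k$-fair firing sequence that is not Parikh equivalent
to any persistent one. In particular, Ochma\'nski's conjecture is false.
\end{theorem}
\begin{proof}
Consider the firing sequence
\[\sigma \;=\; y\,\big(g\,h\,f_1\cdots f_k\,a\,a'\;\;g\,h\,f_1\cdots f_k\,b\,b'\big)^\omega .\]
All transitions except $y$, $d$ and $d'$ are recurrent in $\sigma$. After the first step, neither $y$ nor $d'$ can become
enabled unless $d$ fires first. So for $k$-fairness it suffices that $d$ is not $k$-enabled at any marking $M$ of $\sigma$.

Consider a word leading from $M$ to a marking that enables $d$, and thus contains $q_0$ and $r_a$. If $q_0\in M$
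then $l_0\in M$, by inspection of $\sigma$. If $q_0\notin M$, the word contains $a'$, $b'$ or $d'$, each of which marks $l_0$.
In both cases the token of $S_2$ has to travel from $l_0$ to $r_a$, and this takes at least $k+1$ steps. So $\sigma$ is $k$-fair.

Suppose $\tau$ is persistent and Parikh equivalent to $\sigma$. It contains one $y$, no $d$, and infinitely many $a$.
Let $M$ be the marking just before an occurrence of $a$ that comes after $y$. Then $w_1,p\in M$. As this step does not disable $b$,
we have $q_1\notin M$. By $S_1$, also $r_b,r_d\notin M$, and so $q_0\in M$ by $S_3$. Hence $d$ is enabled after this step.
This contradicts Corollary~\ref{cor:never}.
\end{proof}
Theorem~\ref{thm:counter} uses the finer equivalence in the hypothesis of the conjecture and the coarser one in its
conclusion. So it applies whichever of the two is read as ``permutation''. It also applies to every criterion
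weaker than fairness, such as weak fairness or justness.

\section{Components}\label{sec:components}

In $N_k$, the conflicts between the recurrent transitions can be avoided, at the price of disabling the non-recurrent
transition $d$. We now show that the first half of this is true in any SPE net, without any fairness assumption.

The \emph{components} of an infinite firing sequence are the classes $T_1,\dots,T_m$ into which its recurrent transitions
fall under the transitive closure of dependence, restricted to recurrent transitions. Let $P_i$ be the set of places adjacent to a member of
$T_i$. A transition that changes a place of $P_i$ is dependent on a member of $T_i$. In particular, the other components
never change $P_i$.

\begin{proposition}\label{pr:components}
In an SPE net, each infinite firing sequence has an equivalent in which only finitely many steps disable a recurrent transition.
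\end{proposition}
\begin{proof}
Write the sequence as $\sigma=\gamma\sigma'$, with $\gamma$ finite and only recurrent transitions in $\sigma'$.
Let $T_1,\dots,T_m$ be its components, and $\sigma_i:=\sigma'\proj T_i$.

Fix $i$. Since the other components do not change $P_i$, the word $\gamma\sigma_i$ is a firing sequence. Choose a
persistent equivalent for each of its finite prefixes. By K\"onig's lemma there is an infinite word $\pi_i$ of which each
finite prefix is a prefix of one of the chosen sequences. So $\pi_i$ is a persistent firing sequence, and by
Lemma~\ref{lem:proj}
\begin{equation}\label{eq:prefix}
\pi_i\proj\{t,u\}\text{ is a prefix of }(\gamma\sigma_i)\proj\{t,u\},\quad\text{for all dependent }t\text{ and }u.
\end{equation}
Taking $t=u$ shows that each event of $\pi_i$ is an event of $\gamma\sigma_i$. As $\pi_i$ is infinite, some
member of $T_i$ is recurrent in $\pi_i$.

Whenever $t$ is recurrent in $\pi_i$ and $u$ is dependent on $t$, the two words in (\ref{eq:prefix}) are equal, so
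$\pi_i$ contains all $u$-events of $\gamma\sigma_i$. Since $T_i$ is connected by dependence, all its members are recurrent in $\pi_i$.
Consequently, $\pi_i$ contains all events of $\gamma\sigma_i$ that change a place of $P_i$. It can miss only events of
$\gamma$, and those do not change $P_i$.

Write $\pi_i=\pi_i'\tau_i$, where $\pi'_i$ is finite and contains all events of $\gamma$ that occur in $\pi_i$. Let $\rho_i$ be the result of
deleting those events from $\pi'_i$. Then
\begin{enumerate}
\item[(a)] $\rho_i\tau_i$ lists the events of $\sigma$ that make up $\sigma_i$, and by (\ref{eq:prefix}) it keeps the order of dependent events;
\item[(b)] $\pi'_i$ and $\gamma\rho_i$ have the same effect on $P_i$.
\end{enumerate}

Now let $\tau:=\gamma\rho_1\cdots\rho_m\zeta$, where $\zeta$ takes one letter from each of $\tau_1,\dots,\tau_m$ in turn, forever.
Two dependent events outside $\gamma$ belong to the same component. So by (a) and Lemma~\ref{lem:proj}, $\tau$ is a firing
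sequence equivalent to $\sigma$.

Consider a step of $\zeta$ that fires a letter $u$ of $\tau_i$. By (b), and since the other components do not change $P_i$, the marking
before this step agrees on $P_i$ with the marking before the corresponding step of $\pi_i$. Suppose the step disables a
recurrent transition $t$. Then $t$ is dependent on $u$, so $t\in T_i$ and $\pre t\subseteq P_i$. Thus the corresponding step of $\pi_i$
disables $t$ too, which is impossible.
\end{proof}

\section{Robust fairness suffices}\label{sec:robust}

Proposition~\ref{pr:components} deals with the recurrent transitions, and fairness deals with the others. The
conjecture fails because the reordering needed for the former can destroy the latter. Apt, Francez and Katz \cite{AFK88}
call a completeness criterion \emph{equivalence robust} if it is preserved under permutation of independent actions.
By Lemma~\ref{lem:parikh}, justness has this property. The weakest equivalence robust criterion that implies fairness is the
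following; see also \cite{FBK92}.

\begin{definition}
An infinite firing sequence is \emph{robustly fair} if all its equivalents are fair.
\end{definition}

\begin{theorem}\label{thm:robust}
In an SPE net, each robustly fair firing sequence has a persistent equivalent.
\end{theorem}
\begin{proof}
Take the equivalent $\tau$ provided by Proposition~\ref{pr:components}. It is fair, so the non-recurrent transitions are enabled at
only finitely many positions. Hence only finitely many steps of $\tau$ disable any transition at all. Apply Lemma~\ref{lem:tail}.
\end{proof}

\begin{corollary}\label{cor:sandwich}
For a just firing sequence $\sigma$ of an SPE net, each of the following statements implies the next, and neither implication can be reversed.
\begin{enumerate}
\item All equivalents of $\sigma$ are fair.
\item Some equivalent of $\sigma$ is persistent.
\item Some equivalent of $\sigma$ is fair.
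\end{enumerate}
\end{corollary}
\begin{proof}
The first implication is Theorem~\ref{thm:robust}. The second follows from Lemma~\ref{lem:parikh} and
Proposition~\ref{pr:just}, and is strict by Theorem~\ref{thm:counter}. In $N_1$, the sequence $y(g\,h\,b\,f_1\,b')^\omega$ is
fair and persistent. Its equivalent $y(g\,h\,f_1\,b\,b')^\omega$ enables $a$ infinitely often without firing it.
\end{proof}

\begin{corollary}\label{cor:infty}
In an SPE net, each $\infty$-fair firing sequence has a persistent equivalent. So does each $k$-fair one, if $k$ is at least the number of
reachable markings.
\end{corollary}
\begin{proof}
Let $\sigma$ be $\infty$-fair, and let $\tau\equiv\sigma$ enable $t$ at infinitely many positions. For each $n$, finitely many swaps turn $\tau$
into a sequence with prefix $\sigma[n]$. They alter the marking at finitely many positions, so the result still enables $t$ after position $n$.
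Thus $t$ is $\infty$-enabled throughout $\sigma$. It is therefore recurrent in $\sigma$, and in $\tau$. So $\sigma$ is robustly fair.

For $k$ as stated, being $k$-enabled and being $\infty$-enabled coincide.
\end{proof}
So for each net some finite $k$ is enough, although by Theorem~\ref{thm:counter} no $k$ is enough for all nets.

Write $\post p$ for the set of transitions with input $p$. A net has \emph{asymmetric choice} if any two sets $\post p$ and $\post q$
are disjoint or ordered by inclusion. The net of Example~\ref{ex:piano} has asymmetric choice, so in this class SPE does not
imply that the net is persistent.

\begin{corollary}\label{cor:ac}
Each SPE net with asymmetric choice is FPE.
\end{corollary}
\begin{proof}
We show that each fair $\sigma$ is robustly fair, by the classical argument that excludes conspiracies in such nets; cf.\ \cite{Best84}.
Let $\tau\equiv\sigma$ enable $t$ at infinitely many positions. By Lemma~\ref{lem:parikh}, $\sigma$ marks each input of $t$ infinitely often.
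Number these inputs $p_1,\dots,p_n$ such that $\post{p_1}\subseteq\dots\subseteq\post{p_n}$.

Suppose $p_1,\dots,p_j$ are all marked at some position of $\sigma$, with $j<n$. Any transition that empties one of them needs $p_{j+1}$.
So they are still marked at the first position, from that one onwards, at which $p_{j+1}$ is marked. By induction on $j$, $\sigma$ enables $t$
at infinitely many positions. So $t$ is recurrent in $\sigma$, and in $\tau$.
\end{proof}

\section{SPE is decidable}\label{sec:spe}

Although SPE quantifies over all permutations of all finite sequences, it can be checked by looking at last steps only.
For a finite firing sequence $\sigma$, let $\mathit{last}(\sigma)$ be the set of transitions $t$ that occur in $\sigma$ and are independent of all
transitions after their last occurrence. By Lemma~\ref{lem:proj}, these are the possible final letters of equivalents of $\sigma$.

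\begin{lemma}\label{lem:last}
A net is SPE iff for each nonempty finite firing sequence $\sigma$, reaching a marking $M$, there is a $t\in\mathit{last}(\sigma)$ such that
firing $t$ at $(M\setminus\post t)\cup\pre t$ is a persistent step.
\end{lemma}
\begin{proof}
If $\sigma\equiv\sigma't$, then $\sigma'$ reaches $(M\setminus\post t)\cup\pre t$. For ``only if'', take the final letter of a persistent
equivalent of $\sigma$. For ``if'', use induction on the length of $\sigma$: write $\sigma\equiv\sigma't$ with $t$ as stated, and replace $\sigma'$ by a
persistent equivalent.
\end{proof}

\begin{theorem}\label{thm:spe}
Whether a given net is SPE can be decided in polynomial space.
\end{theorem}
\begin{proof}
The set $\mathit{last}(\sigma u)$ consists of $u$ and the members of $\mathit{last}(\sigma)$ that are independent of $u$. So one can guess a sequence
violating Lemma~\ref{lem:last} letter by letter, storing only the current marking and this set. The result follows by Savitch's theorem.
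\end{proof}

\section{FPE is undecidable, even for SPE nets}\label{sec:fpe}

We first turn the mechanism of $N_k$ into a general construction, and then apply it to two-tape automata.

\subsection{Gates and traps}

A \emph{machine} is a finite directed graph with an initial vertex, without self-loops, in which each vertex has an outgoing edge. It is a
net, with the vertices as places, the edges as transitions, and one token. A \emph{product} $B$ is a disjoint union of finitely many machines, at least one.
A \emph{state} of $B$ consists of one vertex from each machine.

Consecutive moves of one machine are dependent, and moves of different machines are independent. So two firing sequences of $B$ are equivalent
iff each machine follows the same path in both.

\begin{definition}
Let $A$ be a set of states of a product $B$. The pair $(B,A)$ is \emph{stabilising} if each fair firing sequence of $B$ that is in $A$ at infinitely many
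positions has an equivalent that is in $A$ from some position onwards.
\end{definition}

We build a pure and safe net $N(B,A)$ in three stages.
\begin{enumerate}
\item Next to $B$, put the net $Z$ with initial marking $\{p,s_0,s_1\}$ and, for $i=0,1$, the transitions
\[e_i: s_i\to q_i\qquad\quad c_i: p,\,q_i\to r_i\qquad\quad c'_i: r_i,\,q_{1-i}\to p,\,s_0,\,s_1 .\]
Its reachable markings are $\{p,s_0,s_1\}$, $\{p,q_i,s_{1-i}\}$, $\{r_i,s_{1-i}\}$, $\{r_i,q_{1-i}\}$ and $\{p,q_0,q_1\}$. Each enables a
transition, and none contains another. We call the last one \emph{contested}. It is the only one that enables both $c_0$ and $c_1$.
\item For each state $m\notin A$ of $B$ and each reachable, uncontested marking $z$ of $Z$, add a transition with inputs $m\cup z$ and no outputs, called a
\emph{trap}. It is enabled exactly at the marking $m\cup z$, and removes all tokens. Let $N^\circ$ be the net obtained so far.
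\item Give each transition of $N^\circ$ a \emph{gate} of its own, except that $c_0$ and $c_1$ share one. A gate has two places, \emph{closed} and
\emph{open}, of which the first is initially marked. A new transition, its \emph{opener}, moves the token from closed to open. Each user of the gate
gets open as an extra input and closed as an extra output.
\end{enumerate}
For a firing sequence $\sigma$ of $N(B,A)$, let $\sigma^\circ$ be the firing sequence of $N^\circ$ obtained by erasing the openers. Openings and uses of a
gate alternate. Call an opening \emph{spare} if no use of its gate follows. Each gate has at most one spare opening.

\begin{lemma}\label{lem:gates}
Let $\rho\equiv\sigma^\circ$ in $N^\circ$. Put directly before each letter of $\rho$ the opener of its gate, and insert each spare opening of $\sigma$ anywhere after
all uses of its gate. The result is a firing sequence of $N(B,A)$ equivalent to $\sigma$.
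\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:proj}. Two transitions of $N^\circ$ that are dependent in $N(B,A)$ are dependent in $N^\circ$ already, since $c_0$ and $c_1$ share $p$.
So their order is kept. In particular, the uses of each gate keep their order. An opener is dependent only on itself and the users of its gate, and it
alternates with these in both words.
\end{proof}

Call a firing sequence of $N^\circ$ \emph{calm} if it never fires $c_0$ or $c_1$ while $Z$ is contested.

\begin{lemma}\label{lem:calm}
Each firing sequence of $N^\circ$ has a calm equivalent with the same projection on $B$.
\end{lemma}
\begin{proof}
Whenever $c_i$ fires while $Z$ is contested, postpone the last preceding $e_{1-i}$ until just after it. None of the transitions passed has
$q_{1-i}$ as an input. These changes take place in disjoint finite segments, separated by occurrences of $c'_0$ or $c'_1$, so they can all be made at once.
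\end{proof}

\begin{proposition}\label{pr:reduction}
The net $N(B,A)$ is SPE. It is FPE iff $(B,A)$ is stabilising.
\end{proposition}
\begin{proof}
An opener shares its input with no other transition, so its steps are always persistent.

Let $\sigma$ be a finite firing sequence. Apply Lemma~\ref{lem:gates} to a calm equivalent of $\sigma^\circ$, putting the spare openings at the end.
When a transition of $N^\circ$ fires in the result, only its own gate is open. So the only possible conflict is between $c_0$ and $c_1$, and calmness excludes it.
Hence the net is SPE.

\medskip\noindent
``Only if'': Let $\rho$ be a fair firing sequence of $B$ that is in $A$ infinitely often. Write $\rho=\rho_1\rho_2\cdots$, where each $\rho_j$ is nonempty and ends in $A$.
The word $\eta:=c_0\,c'_0\,e_0\,e_1\,c_1\,c'_1\,e_0\,e_1$ leads from the contested marking of $Z$ back to it. Obtain $\sigma$ from
\[e_0\,e_1\,\rho_1\,\eta\,\rho_2\,\eta\,\rho_3\,\eta\cdots\]
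by opening all gates at the start, and reopening each gate directly after each use.

Then $\sigma$ is fair. After the first $e_1$, at each position $Z$ is contested or $B$ is in $A$, so no trap is enabled. All transitions of $Z$ are recurrent.
The transitions of $B$ are treated fairly because $\rho$ is fair. Past the start, an enabled opener fires at once.

Let $\tau$ be a persistent equivalent of $\sigma$. In $\tau$ the net $Z$ is never contested, for its next step would be some $c_i$, which disables $c_{1-i}$
as they share their gate. No trap occurs in $\sigma$, so from some position of $\tau$ onwards the gates of all traps are open. Yet by Corollary~\ref{cor:never}
no trap is enabled in $\tau$. Hence $B$ is in $A$ from that position onwards. The projection of $\tau$ on $B$ is equivalent to $\rho$ by Lemma~\ref{lem:proj}.

\medskip\noindent
``If'': Let $\sigma$ be a fair firing sequence of $N(B,A)$. It contains no trap, since only finitely many steps can follow one. By fairness, a gate without
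recurrent users is open from some position onwards. This has three consequences.
\begin{itemize}
\item The net $Z$ and each machine move infinitely often. Otherwise one of their transitions would stay enabled without firing.
\item The input in $B$ of a non-recurrent transition of $B$ is marked only finitely often. So the projection $\sigma_B$ of $\sigma$ on $B$ is fair.
\item The sequence $\sigma_B$ is in $A$ infinitely often. For $Z$ is uncontested infinitely often, whereas traps are enabled only finitely often.
\end{itemize}
So $\sigma_B$ has an equivalent that eventually stays in $A$. Alternate its letters with those of the projection of $\sigma$ on $Z$. By Lemma~\ref{lem:proj} the result is
equivalent to $\sigma^\circ$. Apply Lemma~\ref{lem:calm} and then Lemma~\ref{lem:gates}, obtaining $\tau\equiv\sigma$.

Suppose a step $u$ of $\tau$ disables a transition $t$. By calmness, $t$ and $u$ have different gates. So the gate of $t$ is open through a spare opening, and has no recurrent user.
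We claim that each such $t$ is enabled only finitely often in $\tau$.
\begin{itemize}
\item For a trap this holds because $B$ eventually stays in $A$.
\item For a transition of $B$ it follows from the second consequence above and Lemma~\ref{lem:parikh}.
\item In $Z$, the transitions $e_0$, $e_1$ and at least one of $c_0$, $c_1$ are recurrent. So $t$ can only be a non-recurrent $c'_i$. Then $r_i$ is eventually unmarked, since
  otherwise it would stay marked and $Z$ would stop.
\end{itemize}
So $\tau$ has finitely many non-persistent steps, and Lemma~\ref{lem:tail} applies.
\end{proof}

\subsection{Two-tape automata}

A \emph{two-tape automaton} has finitely many control states, some initial and some final, and edges $(q,i,c,q')$ from $q$ to $q'$ that read the letter
$c\in\{0,1\}$ on tape $i\in\{1,2\}$. It \emph{accepts} a pair $(v_1,v_2)$ of words if some path from an initial to a final state reads $v_i$ on tape $i$, for both $i$.
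These automata accept exactly the rational relations. We use the following result of Fischer and Rosenberg \cite{FR68}; see also \cite[Section~III.8]{Be79}.
\begin{quote}\it
It is undecidable whether a given two-tape automaton accepts all pairs in $\{0,1\}^*\times\{0,1\}^*$.
\end{quote}

\begin{theorem}\label{thm:fpe}
It is undecidable whether a given pure and safe SPE net is FPE.
\end{theorem}
\begin{proof}
Given a two-tape automaton $\mathcal A$, we construct a pair $(B,A)$ that is stabilising iff $\mathcal A$ accepts all pairs. By Proposition~\ref{pr:reduction} this suffices.

We may assume that both words of any rejected pair start with $01$. To achieve this, replace the accepted relation $R$ by the rational relation consisting of all
$(01v_1,01v_2)$ with $(v_1,v_2)\in R$ and all pairs in which some word does not start with $01$.
Add a control state $q_\#$, an edge $(q,1,\#,q_\#)$ for each final $q$, and an edge $(q_\#,2,\#,q)$ for each initial $q$. Let $E$ be the resulting set of edges.

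The product $B$ has five machines.
\begin{itemize}
\item Two \emph{tapes} $K_1$ and $K_2$, with vertices $0,1,\#,\bot,\bot'$ and edges $c\to\bot\to\bot'\to c$ for each letter $c\in\{0,1,\#\}$. They start at $\bot'$.
\item Two \emph{registers} $X$ and $Y$. Each is a directed cycle of length $2|E|$, on which the elements of $E$ alternate with auxiliary vertices.
\item A \emph{clock}, which is the directed cycle on the \emph{phases} $0,\dots,6$.
\end{itemize}
An infinite path of a tape spells an infinite word, and each cycle has only one infinite path. So a firing sequence of $B$ is fair iff all machines move infinitely often and the
words $\alpha_1,\alpha_2$ spelled by the tapes contain each letter infinitely often. Its equivalents are the sequences in which all machines move infinitely often and the tapes spell the same two words.

Call a tape \emph{stable} when it is at a letter, and a register \emph{stable} when it is at an element of $E$. A state belongs to $A$ if both tapes and both registers are stable,
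subject to the amendment that Table~\ref{tab:phases} lists for the current phase.

\begin{table}[ht]
\caption{The set $A$. In phases 0--3, $(q,i,c,q')$ denotes the value of $X$.}\label{tab:phases}
\begin{center}
\begin{tabular}{|c|l|}
\hline
phase & amendment\\
\hline
0 & in addition, $Y=X$ and $K_i$ is at $c$\\
1 & $K_i$ may also be at $\bot$\\
2 & $K_i$ must instead be at $\bot$ or $\bot'$\\
3 & $K_i$ may also be at $\bot'$\\
4 & $X$ may be anywhere\\
5 & in addition, the edge $X$ starts where the edge $Y$ ends\\
6 & $Y$ may be anywhere\\
\hline
\end{tabular}
\end{center}
\end{table}

No move connects two stable vertices. So as long as $B$ stays in $A$, a machine that is required to be stable cannot move.
Consider one revolution of the clock within $A$, starting in phase 0 with $X=Y=(q,i,c,q')$ and $K_i$ at $c$.
The clock can enter phases 2, 3 and 4 only when $K_i$ is at $\bot$, at $\bot'$ and at a letter, respectively, and each of the phases 1--3 allows just one move of $K_i$.
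So $K_i$ advances by exactly one letter. In phase 4 the register $X$ takes a new value, which phase 5 checks to be an edge starting in $q'$. In phase 6 this value must be
copied to $Y$. The other tape does not move.

Hence a fair firing sequence that eventually stays in $A$ yields an infinite path over $E$ that reads a suffix of $\alpha_1$ and a suffix of $\alpha_2$.
Conversely, take an infinite path over $E$ that reads two infinite words $\alpha_1$ and $\alpha_2$. After finitely many moves to set up its first edge, it can be followed within $A$ as just
described, with the tapes spelling these words. All machines then move infinitely often, if a register makes a full turn whenever its value is to remain the same.

Suppose $\mathcal A$ accepts all pairs. In a fair firing sequence we have $\alpha_i=v_{i,1}\#v_{i,2}\#\cdots$ with $v_{i,j}\in\{0,1\}^*$. Join accepting paths for the pairs $(v_{1,j},v_{2,j})$ through $q_\#$.
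This gives a path that reads $\alpha_1$ and $\alpha_2$, and thus an equivalent that eventually stays in $A$. So $(B,A)$ is stabilising.

Suppose $\mathcal A$ rejects $(v_1,v_2)$, and let $\alpha_i:=(v_i\#)^\omega$. Bring $B$ to phase 4 with tapes and registers stable. Then repeatedly advance each tape $K_i$ by one letter of $\alpha_i$ and each cycle by one
full turn. This firing sequence is fair, and is in $A$ infinitely often. An equivalent that eventually stays in $A$ would yield a path that reads suffixes of $\alpha_1$ and $\alpha_2$.
That path passes through $q_\#$ infinitely often. At each passage it reads one $\#$ on each tape, and it reads $\#$ nowhere else. Between two consecutive passages it therefore reads $v_1$ and $v_2$, going from an initial to a final
state of $\mathcal A$. This is a contradiction, so $(B,A)$ is not stabilising.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

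We have shown that persistent permutations of all finite firing sequences do not guarantee one for each fair sequence, and that it is undecidable for which nets they do.
They do guarantee one under any completeness criterion that implies fairness and is equivalence robust. Neither requirement can simply be dropped. Justness is equivalence robust, but admits
the infinite history of Example~\ref{ex:piano}. Each $k$-fairness implies fairness, but admits the sequence of Theorem~\ref{thm:counter}.

The closest earlier work is that of Best and Devillers \cite{BD25,BD26}, from which we take the problem and the names SPE and FPE. Their positive results show that SPE leaves no conflicts in the nets concerned.
Ours cover nets in which conflicts remain, and construct the required permutation. The concurrency relation, its closure property and justness are taken from \cite{vG19,GH19}.
Proposition~\ref{pr:components} resembles the decomposition, in \cite{vG19}, of a just path of a parallel composition into paths of its components.
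That fairness need not be equivalence robust is known from \cite{AFK88}. Ways to make it so are studied in \cite{FBK92}, and fairness of some or all permutations of a sequence in \cite{OP07}.
The way in which the fair sequence of $N_k$ keeps $d$ disabled is a conspiracy in the sense of \cite{Best84}.

We leave two questions open. The transition $d$ of $N_k$ has three inputs, and we do not know whether the conjecture holds when each transition has at most two, as with handshake communication.
Moreover, Theorem~\ref{thm:fpe} does not determine the exact degree of undecidability of FPE.

\begin{thebibliography}{99}

\bibitem{AFK88}
K.R.~Apt, N.~Francez \& S.~Katz (1988): \emph{Appraising Fairness in Languages for Distributed Programming}.
Distributed Computing 2(4), pp.~226--241.

\bibitem{Be79}
J.~Berstel (1979): \emph{Transductions and Context-Free Languages}. Teubner.

\bibitem{Best84}
E.~Best (1984): \emph{Fairness and Conspiracies}. Information Processing Letters 18(4), pp.~215--220.

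\bibitem{BD25}
E.~Best \& R.~Devillers (2025): \emph{Persistent Permutations, Fairness, Asymmetric Choice Petri Nets, and Ochma\'nski's Conjecture}.
In: Proc.\ PETRI NETS 2025, LNCS 15714, Springer.

\bibitem{BD26}
E.~Best \& R.~Devillers (2026): \emph{Persistent Permutability in Choice Petri Nets}. Preprint.

\bibitem{DR95}
V.~Diekert \& G.~Rozenberg, editors (1995): \emph{The Book of Traces}. World Scientific.

\bibitem{FR68}
P.C.~Fischer \& A.L.~Rosenberg (1968): \emph{Multitape One-Way Nonwriting Automata}.
Journal of Computer and System Sciences 2(1), pp.~88--101.

\bibitem{FBK92}
N.~Francez, R.-J.~Back \& R.~Kurki-Suonio (1992): \emph{On Equivalence-Completions of Fairness Assumptions}.
Formal Aspects of Computing 4(6), pp.~582--591.

\bibitem{vG19}
R.J.~van Glabbeek (2019): \emph{Justness: A Completeness Criterion for Capturing Liveness Properties}.
Extended abstract in: Proc.\ FoSSaCS'19, LNCS 11425, Springer, pp.~505--522. Full version on arXiv.

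\bibitem{GH19}
R.J.~van Glabbeek \& P.~H\"ofner (2019): \emph{Progress, Justness, and Fairness}.
ACM Computing Surveys 52(4), pp.~69:1--69:38.

\bibitem{KM69}
R.M.~Karp \& R.E.~Miller (1969): \emph{Parallel Program Schemata}.
Journal of Computer and System Sciences 3(2), pp.~147--195.

\bibitem{LR78}
L.H.~Landweber \& E.L.~Robertson (1978): \emph{Properties of Conflict-Free and Persistent Petri Nets}.
Journal of the ACM 25(3), pp.~352--364.

\bibitem{OP07}
E.~Ochma\'nski \& J.~Pieckowska (2007): \emph{On Ethics of Mazurkiewicz Traces}. Fundamenta Informaticae 80(1--3).

\end{thebibliography}
\end{document}
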